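\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{\bf A universal logarithmic blow-up rate for a porous medium equation with spatially dependent nonlinear source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The blow-up rate of nonnegative compactly supported solutions to
$$
\partial_tu=\Delta u^m+|x|^\sigma u^m,\qquad x\in\real^N,\quad m>1,
$$
is determined, with no symmetry assumption, for all $\sigma>\sigma_c:=2(m-1)(N-1)/(3m+1)$. Either the solution approaches the set of separate variable solutions, or
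$$
\|u(t)\|_\infty\asymp (T-t)^{-\frac1{m-1}}\,|\log(T-t)|^{-\frac{\sigma}{(\sigma+2)(m-1)}},
$$
with constants independent of the solution. In the second case the support has radius of order $|\log(T-t)|^{1/(\sigma+2)}$. In dimension $N\ge4$, the logarithmic rate holds for every nontrivial solution if and only if $\sigma>\sigma_c$.
\end{abstract}

\section{Introduction}

This paper determines how fast solutions to the Cauchy problem
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^\sigma u^m\quad\text{in }(0,T)\times\real^N,\qquad u(0)=u_0,
\end{equation}
blow up. Throughout, $N\ge1$, $m>1$, $\sigma>0$, and
\begin{equation}\label{data}
u_0\in C_c(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0 .
\end{equation}
We denote by $u$ the unique weak solution which is bounded and compactly supported on compact subintervals of $[0,T)$, with $T$ maximal. The equation is compatible with the separate variable form $(T-t)^{-1/(m-1)}U(x)$. We call \emph{profile} a nontrivial nonnegative solution to
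\begin{equation}\label{profile}
\Delta U^m+|x|^\sigma U^m=\frac{U}{m-1},\qquad U\in L^{m+1}(\real^N),\quad U^m\in H^1(\real^N)\cap L^2(\real^N,|x|^\sigma dx).
\end{equation}

For $\sigma=0$, profiles describe the blow-up of every solution, see \cite[Chapter~4]{S4} and the works of Cort\'azar, del Pino and Elgueta \cite{CdPE98,CdPE02}. For $\sigma>0$, Iagar and S\'anchez \cite{IS20,IS22} studied radial profiles and found the exponent
$$
\sigma_c:=\frac{2(m-1)(N-1)}{3m+1},
$$
below which compactly supported profiles exist. Iagar and Lauren\c{c}ot \cite[Theorem~1.1]{IL22} then proved that there is no profile at all if
\begin{equation}\label{range}
N\ge4,\ \sigma\ge\sigma_c,\quad\text{or}\quad N=3,\ \sigma\ge\frac{2(m-1)}{m+1},\quad\text{or}\quad N\le2,\ \sigma\ge\frac{N(m-1)}{m+1}.
\end{equation}
The behavior at blow-up in the absence of profiles is stated as an open problem in \cite{IS22}, and \cite{IL22} points out that there is not even a candidate for the rate.

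For the source $|x|^\sigma u^p$ with $p\ne m$, rates have been obtained by Andreucci and Tedeev \cite{AT05} in a range with $p>m$, and recently by Ferreira, Iagar and S\'anchez \cite{FIS26} for radial solutions with $1<p<m$. These are the powers of $T-t$ dictated by scaling. For $p=m$ we find that scaling gives the wrong answer.

\medskip

\noindent\textbf{Main results}. For $t$ close to $T$ we set
$$
\mathcal R(t):=|\log(T-t)|^{1/(\sigma+2)},\qquad \mathcal B(t):=(T-t)^{-1/(m-1)}\,\mathcal R(t)^{-\sigma/(m-1)} .
$$
In the statements below, $c$ and $C$ are positive constants depending only on $N$, $m$ and $\sigma$. How close $t$ must be to $T$, or how large $R$ must be, depends on $u_0$.

\begin{theorem}\label{th1}
Let $\sigma>0$ and assume \eqref{data}. Then $T<\infty$ and, for $t$ close to $T$,
$$
\operatorname{supp}u(t)\subset\{|x|\le C\mathcal R(t)\},\qquad c\,\mathcal B(t)\le\|u(t)\|_\infty\le C(T-t)^{-1/(m-1)} .
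$$
\end{theorem}

The main theorem says that, above $\sigma_c$, only the two extreme rates can occur.

\begin{theorem}\label{th2}
Assume \eqref{data}. If $\sigma>\sigma_c$, exactly one of the following holds.
\begin{enumerate}
\item For $t$ close to $T$, $\|u(t)\|_\infty\ge c(T-t)^{-1/(m-1)}$. Every sequence $t_n\to T$ has a subsequence along which $(T-t_n)^{1/(m-1)}u(t_n)$ converges uniformly to a profile.
\item For $t$ close to $T$,
\begin{equation}\label{rate}
c\,\mathcal B(t)\le\|u(t)\|_\infty\le C\,\mathcal B(t),\qquad c\,\mathcal R(t)\le\max_{\operatorname{supp}u(t)}|x|\le C\,\mathcal R(t).
\end{equation}
The limit $u(T,x):=\lim_{t\to T}u(t,x)$ is finite for every $x$ and, for large $R$,
\begin{equation}\label{final}
cR^{\sigma+2}\le\log\sup_{|x|\le R}u(T,x)\le CR^{\sigma+2}.
\end{equation}
\end{enumerate}
If instead $0<\sigma\le\sigma_c$ and $u_0$ is radial, then $\|u(t)\|_\infty/\mathcal B(t)\to\infty$ as $t\to T$.
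\end{theorem}

Combining this with the non-existence of profiles in the range \eqref{range} gives the following.

\begin{corollary}
If $N\ge4$, then \eqref{rate} holds for all data \eqref{data} if and only if $\sigma>\sigma_c$. If $N\le3$, it holds for all data \eqref{data} in the whole range \eqref{range}.
\end{corollary}

The exact rates for $\sigma\le\sigma_c$ are not determined here. In particular, we leave open which rates non-radial solutions can have when $\sigma=\sigma_c$.

Here is a heuristic explanation of \eqref{rate}. In the time variable $s\sim|\log(T-t)|$, the rescaled solution concentrates on peaks, filaments or sheets, whose width at distance $r$ from the origin is $r^{-\sigma/2}$. The weight pushes them outwards at a speed of order $r^{-\sigma-1}$, which gives $r^{\sigma+2}\sim s$. Curvature pulls them inwards at a comparable speed, and for a spherical sheet the two effects balance at $\sigma=\sigma_c$.

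The difficulty is that $\|u(t)\|_\infty$ is decided by the innermost of these structures. Without symmetry, it may have any dimension, carry a negligible part of the energy, and be far from equilibrium. We track it by reflection in moving spheres. A failure of the reflection inequality produces an ancient solution of a linearized equation, which we exclude by a Liouville theorem (Proposition~\ref{pr.liou}).

Several classical ideas enter the proof. They are the reflection method (see \cite{GNN79}), $L^1$ estimates in doubled variables \cite{Kr70}, local energy estimates for extended dissipative systems \cite{GS15}, and the counting of contact points with paraboloids behind the Aleksandrov--Bakelman--Pucci--Krylov estimate \cite{Ts85,Sa07}. The exponent $\sigma_c$ enters the Liouville theorem through a local version of the Pohozaev identity of \cite{IL22}.

\section{Rescaling and ancient solutions}\label{sec.pre}

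We use freely the standard theory of bounded weak solutions to porous medium equations with lower order terms \cite{DB83,Va07}: comparison, finite speed of propagation, and local moduli of continuity depending only on local bounds. Where solutions are positive, we use the interior estimates, maximum principles and Harnack inequality for uniformly parabolic equations \cite{Li96}. We write $V=v^m$, $W=w^m$, $Z=z^m$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $Q_R(s,x)=(s-R,s)\times B_R(x)$, and
$$
k:=\sigma+2,\qquad b:=N-2+\frac{4m}{m-1}>0,\qquad \ell(x):=\max\{1,|x|\}^{-\sigma/2}.
$$

\medskip
\noindent\textbf{Step 1. A universal upper bound}. As in \cite{BC81}, comparing $u$ with $\kappa u(\kappa^{m-1}t,x)$, $\kappa>1$, shows that $t^{1/(m-1)}u$ is nondecreasing in $t$. This function is continuous, and $C^1$ in $t$ where positive, so it is absolutely continuous in $t$. Thus $\partial_tu$ and $\Delta u^m$ are locally integrable, which justifies the uses of Kato's inequality below.

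Fix $x_0$ and let $\ell=\ell(x_0)$. There is a compactly supported $\varphi\ge0$ with $\int\varphi=1$, $\varphi\ge c\ell^{-N}$ on $B_\ell(x_0)$, and $\Delta\varphi+|x|^\sigma\varphi\ge c\ell^{-2}\varphi$ in distributions. For large $|x_0|$, take the first Dirichlet eigenfunction of $-\Delta$ in $B_{R\ell}(x_0)$, with $R$ large and fixed. For the other $x_0$, take that of $-\Delta-|x|^\sigma$ in a large fixed ball. Kaplan's argument \cite{Ka63} gives $(\int u\varphi)'\ge c\ell^{-2}(\int u\varphi)^m$. Hence $T<\infty$ and $\int u(t)\varphi\le C(\ell^2/(T-t))^{1/(m-1)}$.

Define $s$, $v$ and $\bar v$ by
$$
T-t=Te^{-(m-1)s},\qquad v(s,x)=[(m-1)(T-t)]^{1/(m-1)}u(t,x),\qquad \bar v=\ell(x)^{-2/(m-1)}v .
$$
We only consider $s\ge s_*:=\log2/(m-1)$, that is, $t\ge T/2$. Then
\begin{equation}\label{eqv}
\partial_sv+v=\Delta V+|x|^\sigma V\ge-\theta(s)v,\qquad \theta(s):=\frac{T-t}{t}\le1 .
\end{equation}
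At each time, $w=\ell^{-2/(m-1)}v(s,x_0+\ell\,\cdot)$ satisfies $\int_{B_1}w\le C$ and $-\Delta W\le C(W+1)$ in $B_1$. The local maximum principle with exponent $1/m$ yields
\begin{equation}\label{bound}
\bar v\le C_0=C_0(N,m,\sigma).
\end{equation}

\medskip
\noindent\textbf{Step 2. Active points}. We fix $\delta=\delta(N,m,\sigma)>0$ small enough for the next lemma and such that
\begin{equation}\label{delta}
4(b+3)m(2\delta)^{m-1}\le1 .
\end{equation}
A point $(s,x)$ is called \emph{active} if $\bar v(s,x)>\delta$.

\begin{lemma}\label{le.small}
\begin{enumerate}[(i)]
\item Assume that $[s_1,s_2)\times B_{\ell(x_0)}(x_0)$ contains no active point. Then $\bar v(s,x_0)\le Ce^{-(s-s_1)}$ on $[s_1,s_2]$. If moreover $v(s_1)=0$ on this ball, then $v(s,x_0)=0$ on $[s_1,s_2]$.
\item There is an active point at every time.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Shift time so that $s_1=0$. The function $w$ of Step~1 satisfies $w\le C\delta$ and $\partial_sw\le\Delta W+CW-w$ in $B_1$. Let $P=\alpha(s)|x|^2+\alpha_0(s)$ with $0\le\alpha_0\le\alpha$. Then $P^{1/(m-1)}$ is a supersolution as soon as $\partial_sP\ge-(m-1)(1-C\alpha)P$.

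The choice $\alpha=C\delta^{m-1}$, $\alpha_0=0$ gives the second assertion. The choice $\alpha=C\delta^{m-1}$, $\alpha_0=\alpha e^{-(m-1)s/2}$, used on balls of radius $1/2$, gives $w\le C\delta e^{-s/2}$ on $\overline B_{1/2}$. Finally, on $B_{1/2}$ take $\alpha=C\delta^{m-1}e^{-(m-1)s/2}$ and $\alpha_0'=-(m-1)(1-C\alpha)\alpha_0$, $\alpha_0(0)=\alpha(0)$. This gives the first assertion.

(ii) The function $A(s)\langle x\rangle^{-\sigma/(m-1)}$ is a supersolution to \eqref{eqv} if $A'=CA^m-A$. If there is no active point at some time, we can start with $A\le C\delta$, and then $A=O(e^{-s})$. So $u$ and $|x|^\sigma u^{m-1}$ are bounded up to $T$. The support then stays bounded too, contradicting the maximality of $T$.
\end{proof}

\medskip
\noindent\textbf{Step 3. Limits at infinity}. For $\tau\in\real$ and $\omega\in\mathbb S^{N-1}$, set $z(s,\tau,\omega)=e^{-2\tau/(m-1)}v(s,e^\tau\omega)$. Then, with $c_0=\frac{2m}{m-1}\big(\frac{2m}{m-1}+N-2\big)$,
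\begin{equation}\label{eqz}
\partial_sz+z=\partial_\tau^2Z+\Delta_\omega Z+b\,\partial_\tau Z+(c_0+e^{k\tau})Z .
\end{equation}
Let $s_n\to\infty$, $\lambda_n\to\infty$ and $\omega_n\in\mathbb S^{N-1}$; the solution may also depend on $n$. Put $\eps_n=e^{-k\lambda_n/2}$, and $\Omega_n(y)=(\omega_n+y)/|\omega_n+y|$ for $y\in\omega_n^\perp\simeq\real^{N-1}$. (For $N=1$ the variable $y$ is absent.) With either sign, the functions
\begin{equation}\label{zoom}
w_n(s,\xi,y)=\eps_n^{-2/(m-1)}z\big(s_n+s,\lambda_n\pm\eps_n\xi,\Omega_n(\eps_ny)\big)
\end{equation}
solve
\begin{equation}\label{eqwn}
\partial_sw_n+w_n=\Delta_nW_n\pm b\eps_n\partial_\xi W_n+(c_0\eps_n^2+e^{\pm k\eps_n\xi})W_n .
\end{equation}
Here $\Delta_n=\partial_\xi^2+\eps_n^2\Delta_\omega$. Its coefficients converge smoothly to those of the Laplacian in $x=(\xi,y)$, uniformly for $|y|\le2\eps_n^{-1/4}$.

A subsequence of $(w_n)$ therefore converges to an \emph{ancient solution}. By this we always mean a continuous weak solution to
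\begin{equation}\label{eqw}
\partial_sw+w=\Delta W+W\ge0\quad\text{in }(-\infty,0]\times\real^N,\qquad 0\le w\le C_0 .
\end{equation}
The convergence is locally uniform, and smooth on $\{w>0\}$, up to $s=0$. The set of ancient solutions is compact in the same sense. Lemma~\ref{le.small}(i) applies to them with $\ell=1$, the active points being those where $w>\delta$.

Since $e^sw$ is nondecreasing, the sets $\{w(s)>0\}$ increase with $s$, and $\partial_sw$, $\Delta W\in L^1_{\rm loc}$ as in Step~1. \emph{If $G$ is a component of $\{w(0)>0\}$, then $w\one_G$ is an ancient solution.} Indeed, $\Delta W=0$ a.e.\ on $\{w=0\}$. Kato's inequality for $(W-\eta)_+\one_G$, $\eta\to0$, then gives $\Delta(W\one_G)\ge\one_G\Delta W$. The same holds for the complement of $G$, and the sum of the two inequalities is an equality.

Let $\mathsf e=\frac12|\nabla W|^2-\frac12W^2+\frac m{m+1}w^{m+1}$. Multiplying \eqref{eqw} by $W$ and by $\partial_sW$ gives, in distributions,
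\begin{gather}
\frac{\partial_sw^{m+1}}{m+1}-\dv(W\nabla W)=W^2-|\nabla W|^2-w^{m+1}=\frac{m-1}{m+1}w^{m+1}-2\mathsf e,\label{mass}\\
\partial_s\mathsf e-\dv(\partial_sW\,\nabla W)\le-c\,|\partial_sw^{(m+1)/2}|^2\le-c'|\partial_sW|^2 .\label{energy}
\end{gather}
As usual, \eqref{energy} and the property $\partial_sW\in L^2_{\rm loc}$ are justified by Steklov averaging in time.

\medskip
\noindent\textbf{Step 4. Monotone ancient solutions are thin}.

\begin{lemma}\label{le.thin}
There is $L=L(N,m,\sigma)>0$ with the following property. If an ancient solution is nonincreasing in $\xi$ on $\{\xi\ge0\}$ and vanishes for $\xi\ge L+2$, then $w<\delta$ for $\xi\ge L$.
\end{lemma}

\begin{proof}
Otherwise, translating and letting $L\to\infty$, we get an ancient solution $w\not\equiv0$ which is nonincreasing in $\xi$ on $\real^N$ and vanishes for $\xi\ge0$. It has active points by Lemma~\ref{le.small}(i). We first show that there is $R>1$ with two properties.
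\begin{enumerate}[(a)]
\item If $w(s,\xi_1,y)=\delta$ and $w(s,\xi_2,y)=\delta/2$, then $\int_{Q_R(s,\xi_i,y)}|\partial_sW|^2\ge1/R$ for $i=1$ or $i=2$.
\item If $(s,x)$ is active, then $[s-R,s-1]\times B_R(x)$ contains an active point.
\end{enumerate}

If (b) fails for all $R$, we obtain a nontrivial ancient solution $w_0$ with no active point for $s\le-1$. It vanishes for $s\le-1$ by Lemma~\ref{le.small}(i), and afterwards by Gronwall's lemma for $\int w_0e^{-\langle x\rangle}$. This is absurd.

If (a) fails for all $R$, we obtain stationary solutions $w_1\ge w_2$ with $w_1(0)=\delta$ and $w_2(0)=\delta/2$. Let $G$ be the component of $\{w_2>0\}$ containing $0$. By concavity, $W_1-W_2$ is a supersolution in $G$ for $-\Delta-1+w_2^{1-m}/m$, and it is therefore positive there. So the quadratic form of this operator is nonnegative in $G$. Test it with $e^{-\beta|x|}(W_2-\eta)_+$, let $\eta\to0$, and use the equation for $W_2$:
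$$
0\le\int_Ge^{-2\beta|x|}\Big(\beta^2W_2^2-\frac{m-1}mw_2^{m+1}\Big)\,dx .
$$
This is false for small $\beta>0$, and (a) follows.

Now let $\beta>0$ be small, $\chi=e^{-\beta|\xi|-\beta|y|}$, and
$$
I=\int\chi w^{m+1},\qquad E=\int\chi\,\mathsf e,\qquad D=\int\chi|\partial_sW|^2,\qquad A=\int\chi\one_{\{w>\delta\}} .
$$
Write $\hat f(s)=\int_{-\infty}^se^{-\beta^2(s-s')}f(s')\,ds'$. Since $\Delta W\ge-W$, Caccioppoli's inequality gives $\int\chi|\nabla W|^2+|E|\le CI$. By \eqref{mass}, \eqref{energy} and \eqref{delta}, we have $I'+cI\le CA$ and $E'+cD\le C\beta^2I$. Hence, with constants independent of $\beta$,
$$
\hat I\le C\hat A,\qquad E+c\hat D\le C\beta^2\hat I .
$$
On a line parallel to the $\xi$-axis which contains active points, pick $\xi_1<\xi_2<0$ as in (a). Then $\chi(\xi_2,y)\ge\chi(\xi_1,y)\ge\beta\int\chi\one_{\{w>\delta\}}d\xi$. Integrating (a) in $y$ gives $\int_{s-R}^sD\ge c\beta A(s)$, so that $\hat D\ge c\beta\hat I$.

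For small $\beta$ we conclude that $E\le0$ a.e. Then \eqref{mass} gives $I'\ge\frac{m-1}2I$, and so $I(s)\le I(0)e^{(m-1)s/2}$. On the other hand, iterating (b) $j$ times and using uniform continuity, we find times $s_j\le-j$ with $I(s_j)\ge ce^{-2\beta Rj}$. This is a contradiction if $4\beta R<m-1$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Let $K=K(N,m,\sigma)$ be chosen below. For large $n$, define $\Lambda(s)$ and $\eps(s)$ by $e^{k\Lambda}=\eps^{-2}=Ks+n$. Let $s_n\in(s_*,\infty]$ be the infimum of the times at which there is an active point with $\tau\ge\Lambda+L\eps$. Then $s_n\to\infty$ by finite speed of propagation. Since $\Lambda+L\eps$ is increasing, Lemma~\ref{le.small}(i) gives
\begin{equation}\label{supp}
z(s,\tau,\omega)=0\qquad\text{for }\tau\ge\Lambda(s)+(L+2)\eps(s),\quad s\le s_n .
\end{equation}

\medskip
\noindent\textbf{Step 1. Monotonicity in $\tau\ge\Lambda(s)$ for $s\le s_n$}. We regard $z_\pm=z(s,\lambda\pm\xi,\omega)$ as functions of $(s,\lambda,\xi,\omega)$ for $\lambda>\Lambda(s)$ and $\xi>0$. With $q_\pm=c_0+e^{k(\lambda\pm\xi)}$, they solve
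$$
\partial_sz_\pm+z_\pm=(\partial_\xi^2+\Delta_\omega+b\,\partial_\lambda+q_\pm)Z_\pm .
$$
To compensate for $q_+>q_-$, we set
$$
z_1=e^Bz_+,\qquad B=h(s)e^{k\lambda}\xi^3,\qquad h=k(T/t)^2\in[k,4k].
$$
By \eqref{supp} and \eqref{bound}, on the support of $z_1$ we have $\xi+B\le C\eps$, $0\le\partial_\xi B\le C$ and $z_1^{m-1}\le C\eps^2$, with $C$ independent of $K$ and $n$. Since $\partial_sB=-2(m-1)\theta B$, the inequality in \eqref{eqv} gives $\partial_sz_1+z_1\le e^{mB}(\partial_sz_++z_+)$. Let
$$
\mathcal A=\partial_\xi^2+\Delta_\omega+b\,\partial_\lambda-m\,\partial_\xi B\,(\partial_\xi+\partial_\lambda).
$$
Using $\partial_\xi Z_+=\partial_\lambda Z_+$, we obtain
$$
\partial_sz_1+z_1\le\mathcal AZ_1+\big(q_+-m\,\partial_\xi^2B-bm\,\partial_\lambda B+m^2\partial_\xi B\,\partial_\lambda B\big)Z_1\le(\mathcal A+q_-)Z_1 .
$$
The last inequality holds for large $n$, because $q_+-q_-=2e^{k\lambda}\sinh k\xi$, $\partial_\xi^2B\ge6ke^{k\lambda}\xi$ and $0\le\partial_\lambda B\le Ce^{k\lambda}\xi^3$. Also $\partial_sz_-+z_-=(\mathcal A+q_-)Z_-$, since $(\partial_\xi+\partial_\lambda)Z_-=0$.

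Put $\psi=(z_1-z_-)_+$ and $\Psi=(Z_1-Z_-)_+\le C\eps^2\psi$. Both have bounded support and vanish at $\xi=0$ and at $s=s_*$. Kato's inequality gives $\partial_s\psi\le(\mathcal A+q_-)\Psi$. Integrating over $\lambda>\Lambda(s)$, $\xi>0$ and $\omega$, we get
$$
\frac d{ds}\int\psi\le C_n(s)\int\psi+\int_{\{\lambda=\Lambda(s)\}}\big(m\,\partial_\xi B\,\Psi-\Lambda'\psi\big),
$$
with $C_n$ locally bounded. As $\Lambda'=K\eps^2/k$, we can fix $K$ so that the last integral is nonpositive. Thus $\psi=0$ and $z_+\le z_-$, which proves the claim.

\medskip
\noindent\textbf{Step 2. Conclusion}. Suppose that $s_n<\infty$ for infinitely many $n$. At time $s_n$ there is a point $(\tau_n,\omega_n)$ with $\bar v\ge\delta$ and $L\le(\tau_n-\Lambda)/\eps\le L+2$. Use \eqref{zoom} with the plus sign and $\lambda_n=\Lambda(s_n)$. On bounded time intervals $\Lambda$ varies by $o(\eps_n)$. By Step~1 and \eqref{supp}, the limit contradicts Lemma~\ref{le.thin}.

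So $s_n=\infty$ for some large $n$, and \eqref{supp} gives
\begin{equation}\label{supp2}
\operatorname{supp}v(s)\subset\{|x|^k\le2Ks\}\qquad\text{for large }s.
\end{equation}
By Lemma~\ref{le.small}(ii), $\|v(s)\|_\infty\ge cs^{-\sigma/(k(m-1))}$. The upper bound follows from \eqref{bound}. Since $s\sim|\log(T-t)|/(m-1)$, Theorem~\ref{th1} is proved. \qed

\section{A Liouville theorem for the linearized equation}\label{sec.liou}

A \emph{layer} is a nontrivial ancient solution which is even in $\xi$, nonincreasing in $\xi\ge0$, and zero for $|\xi|\ge L+2$. Set
$$
a=mw^{m-1},\qquad\phi=-\partial_\xi w,\qquad \mathcal L\psi=\partial_s\psi+\psi-(\Delta+1)(a\psi).
$$
For a layer, the strong maximum principle and Hopf's lemma show that the smooth function $\phi/\xi$ is positive on $\{w>0\}$. By compactness,
\begin{equation}\label{hopf}
c(\eta)\le\phi/\xi\le C(\eta)\quad\text{on }\{w\ge\eta\},\qquad\eta>0,
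\end{equation}
uniformly over all layers. The map
$$
M=y+\frac{\xi\,\nabla_yw}{\phi}
$$
is thus smooth on $\{w>0\}$, and $|M-y|\le C$ on $\{w\ge\delta\}$. It gives the point where the normal to the level set of $w$ meets the plane $\{\xi=0\}$. For $l\in\real$ and $\nu\in\real^{N-1}$ we have
\begin{equation}\label{killing}
(l+\nu\cdot M)\phi=X\cdot\nabla w,\qquad X:=(-l-\nu\cdot y,\ \xi\nu).
\end{equation}
As $X$ generates Euclidean isometries, $\mathcal L((l+\nu\cdot M)\phi)=0$.

To carry information across the free boundary we use nonnegative measures $\mu$ in the variables $(l,s,x)\in\real\times(-\infty,0)\times\real^N$. Such a measure is \emph{admissible} for an ancient solution $w$ if the mass of balls grows at most polynomially with the radius and
\begin{equation}\label{kato}
\partial_s\mu+\mu\le(\Delta+b\,\partial_l+1)(a\mu)\quad\text{in distributions.}
\end{equation}
A \emph{displacement} of a layer $w$ is a smooth function $\zeta$ on $\{w>0,\ s<0\}$, even in $\xi$, such that:
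\begin{enumerate}[(D1)]
\item $\mathcal L(\zeta\phi)=F:=k\xi W+b\,\partial_\xi W$;
\item for each $\nu\in\real^{N-1}$ there is an admissible measure $\mu^\nu$ whose restriction to $\{w>0\}$ has density $\one_{\{\xi>0\}}(l+\nu\cdot M-\zeta)_+\phi$.
\end{enumerate}
In Section~\ref{sec.th2}, $\zeta$ will be the rescaled outward distance from a sphere to the middle of a thin structure. Properties (D1) and (D2) are preserved by isometries in $y$, by moving the origin of time into the past, and by adding an affine function of $M$ to $\zeta$.

\begin{proposition}\label{pr.liou}
If $\sigma>\sigma_c$, no layer has a displacement which is nonnegative on $\{w>\delta\}$.
\end{proposition}

A pair $(w,\zeta)$ violating this statement will be called a \emph{counterexample}. The proof takes four steps.

\medskip
\noindent\textbf{Step 1. Admissible measures}. Let $\mu$ be admissible and let
$$
\chi=\varrho(l)\exp\big(-\tfrac12\langle s-s_0\rangle-\langle x-x_0\rangle\big),
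$$
where $\varrho>0$ is smooth, decays exponentially, and satisfies $|\varrho'|\le\varrho$. We test \eqref{kato} with $\chi$; cutting off at $s=0$ produces a term of favorable sign. This gives $\frac12\int\chi\,d\mu\le(b+2)\int a\chi\,d\mu$. By \eqref{delta},
\begin{equation}\label{absorb}
\int\chi\,d\mu\le C\int_{\{w>2\delta\}}\chi\,d\mu .
\end{equation}
By monotone convergence, \eqref{absorb} also holds for $\varrho=1/(1+e^{l-R})$ and for $\varrho=e^{-l}$. The first choice shows that
\begin{equation}\label{growth}
\begin{gathered}
\text{if }\ \mu\le\Gamma\big(l+\Gamma(1+|s|+|x|^2)\big)_+\ \text{ on }\{w>2\delta\},\\
\text{then }\ \mu(\{l\le R,\ |s|\le R,\ |x|\le R\})\le C(\Gamma)R^{N+5}\ \text{ for }R\ge1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{le.iso}
Let $w$ be an ancient solution, and let $G$ be a component of $\{w(0)>0\}$ such that $w\one_G$ is a layer. Let $\mu$ be admissible for $w$ and satisfy the conclusion of \eqref{growth}. Assume that $\mu=\one_{\{\xi>0\}}(l-f(s,x))_+\phi$ on $\{w\one_G>0\}$, with $f$ continuous. Then $\one_G\mu$ is admissible for $w\one_G$.
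\end{lemma}

\begin{proof}
Take nonnegative test functions $\alpha(l)$ and $\beta(s)$. Let $H_j$ be the measure on $\real^N$ obtained by integrating $\alpha(l+j)\beta(s)a\mu$ in $(l,s)$. Let $h_j$ be obtained in the same way from $(\alpha\beta-\alpha\beta'+ba\alpha'\beta-a\alpha\beta)\mu$, with $\alpha$ and $\alpha'$ evaluated at $l+j$. Then \eqref{kato} gives $\Delta H_j\ge h_j$, and we must prove that $\Delta(\one_GH_0)\ge\one_Gh_0$.

As $j\to\infty$, $H_j$ and $h_j$ tend to $0$ locally in total variation. So does $\Delta H_j$, because $\Delta H_j-h_j$ is nonnegative and tends to $0$ in distributions.

By \eqref{eqw}, $\overline W=\int\beta W\,ds$ has a bounded Laplacian, so it is $C^1$. It is nonnegative and vanishes on $\partial G$, hence $\nabla\overline W=0$ on $\partial G$. In $G$, the difference $Y=H_0-H_j$ is a function with $0\le Y\le Cj|\partial_\xi\overline W|$. Therefore $(Y-\eta)_+\one_G$ vanishes near $\partial G$. Kato's inequality and $\eta\to0$ give $\Delta(\one_GY)\ge-\one_G|\Delta Y|$.

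So $\Delta(\one_GY)$ is a measure which is nonnegative outside $G$, and it equals $\Delta Y$ in the open set $G$. Hence $\Delta(\one_GY)\ge\one_G\Delta Y$. Letting $j\to\infty$ ends the proof.
\end{proof}

\medskip
\noindent\textbf{Step 2. Compactness}.

\begin{lemma}\label{le.har}
Let $w$ be a layer with $\{w(0)>0\}$ connected, and let $\mathcal O=\{w>0\}\subset(-\infty,0]\times\real^N$. Assume that, on each compact subset of $\mathcal O$ and for large $n$, $\psi_n$ is odd in $\xi$ and solves
$$
\partial_s\psi_n+\psi_n=(\Delta_n+q_n)(a_n\psi_n)+F_n .
$$
Here $\Delta_n$ is $\Delta$ or the operator in \eqref{eqwn}, $a_n$ and $q_n$ are even, $F_n$ is odd, and $(a_n,q_n,F_n)\to(a,1,F)$ smoothly. Assume that $\one_{\{\xi>0\}}(\psi_n)_-$ is bounded in $L^1$ on compact subsets of $\mathcal O$. Assume also that $\psi_n/\xi\le0$ at points $(0,x_n)$ converging in $\mathcal O$. Then a subsequence of $(\psi_n)$ converges smoothly in $\mathcal O\cap\{s<0\}$.
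\end{lemma}

\begin{proof}
The equation for $\psi_n/\xi$ involves $\partial_\xi^2+\frac2\xi\partial_\xi$. If $|\xi|$ is viewed as the radial variable of $\real^3$, it is a locally uniformly parabolic equation with smooth coefficients. The local maximum principle bounds $\psi_n/\xi$ from below on compact subsets of $\mathcal O$, up to $s=0$. The sets $\{w(s)>0\}$ increase to a connected set. So every point of $\mathcal O\cap\{s<0\}$ is joined to $\lim(0,x_n)$ by a path in $\mathcal O$ along which time strictly increases. Harnack's inequality then gives local upper bounds, and interior estimates give the convergence.
\end{proof}

\begin{lemma}\label{le.clo}
Let $\zeta_n$ be displacements of layers $w_n$, smooth up to $s=0$. Let $(x_n)$ be bounded and $\eta_n\to0$. Assume that $w_n(0,x_n)\ge\delta$, $\zeta_n(0,x_n)\le0$, and
$$
\zeta_n\ge-\eta_n(1+|s|+|x|^2)\quad\text{on }\{w_n>\delta,\ s<0\}.
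$$
Then, along a subsequence, $w_n\to w$, $x_n\to x_\infty$, and $\zeta_n\to\zeta$ smoothly on $\{w\one_G>0,\ s<0\}$, where $G$ is the component of $\{w(0)>0\}$ containing $x_\infty$. The pair $(w\one_G,\zeta)$ is a counterexample.
\end{lemma}

\begin{proof}
Both $w$ and $w\one_G$ are layers. For each $\nu$, the measures $\mu_n^\nu$ satisfy \eqref{growth} uniformly in $n$. The case $\nu=0$ gives the $L^1$ bound needed in Lemma~\ref{le.har} for $\psi_n=\zeta_n\phi_n$. This yields the convergence, (D1), and the sign of $\zeta$. Any weak limit point of $(\mu_n^\nu)$ is admissible for $w$, and Lemma~\ref{le.iso} gives (D2).
\end{proof}

\medskip
\noindent\textbf{Step 3. Reduction to a stationary layer}. Suppose that counterexamples exist. Write $x=(x',y'')\in\real^j\times\real^d$, where $j+d=N$ and $\xi$ is the first coordinate of $x'$. Choose $j\ge1$ maximal such that some counterexample $(w,\zeta)$ has $w$ radial in $x'$. Then $w=0$ for $|x'|\ge L+2$. Testing \eqref{energy} with a cut-off function at scale $R$ in space and $R^2$ in time, and using Caccioppoli's inequality, we get
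\begin{equation}\label{diss}
\int_{-R^2}^0\int_{B_R}|\partial_sW|^2\le CR^d,\qquad R\ge1 .
\end{equation}
We shall touch $\zeta$ from below at about $R^{d+2}$ separated points, so that the dissipation is small near one of them. The case $d=0$ is included.

Let $M''$ denote the last $d$ components of $M$. Fix $\eta>0$ and let $R$ be large. Consider the pairs $(p,h)\in\mathbb Z^d\times\mathbb Z$ with $|p|\le R$ and $2\eta R^2\le h\le3\eta R^2$, and set
$$
H_{p,h}=\zeta+\eta|M''-p|^2+\eta|s|-h .
$$
The set $\{w>\delta,\ H_{p,h}\le0\}$ contains a fixed active point with $s<0$ once $R$ is large. Since $\zeta\ge0$ on $\{w>\delta\}$, this set lies in $\{|s|\le3R^2,\ |x|\le4R\}$. Choose a point $P=P(p,h)$ of its closure with minimal time $s_P$, and call it the contact point. The function
$$
\zeta_{p,h}=H_{p,h}-\eta|M''-M''(P)|^2-\eta(s_P-s)
$$
differs from $\zeta$ by an affine function of $M$, so it is a displacement. Moreover $w(P)\ge\delta$, $\zeta_{p,h}(P)\le0$, and
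$$
\zeta_{p,h}\ge-C\eta\big(1+|s-s_P|+|y''-y''(P)|^2\big)\quad\text{on }\{w>\delta,\ s<s_P\}.
$$
After translation in $(s,y'')$, Lemma~\ref{le.clo} therefore applies to any sequence of contact points with $\eta\to0$. The limit layer is again radial in $x'$, because it is a component of a function which is radial and nonincreasing in $|x'|$.

\emph{Claim.} There is $\Gamma$, independent of $R$, such that if $\eta\le1/\Gamma$ and $|P(p,h)-P(p',h')|\le1/\Gamma$, then $\eta|p-p'|\le\Gamma$, and $|h-h'|\le\Gamma$ when $p=p'$.

Suppose not, and apply Lemma~\ref{le.clo} to both sequences of contact points. They have the same limit layer $w_\infty$. Hence, in the translated variables,
$$
\zeta_{p,h}-\zeta_{p',h'}=2\eta(p'-p)\cdot M''+\text{constant}+o(1)
$$
stays locally bounded on $\{w_\infty>0,\ s<0\}$. If $p=p'$, the constant is $h'-h$, so $|h-h'|\to\infty$ is impossible. If $\eta|p-p'|\to\infty$, we divide by this number. We find a unit vector $\nu\in\real^d$ such that $\nu\cdot M''$, computed for $w_\infty$, is constant. After a translation in $y''$ this constant is zero.

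By \eqref{killing}, $w_\infty$ is then invariant under the rotations of the plane spanned by the $\xi$-axis and $\nu$. Together with $O(j)$, these generate $O(j+1)$. As $w_\infty$ is the layer of a counterexample, this contradicts the maximality of $j$, and the claim follows.

There are at least $c\eta R^{d+2}$ pairs $(p,h)$. By the claim, each point belongs to $Q_{1/\eta}(P(p,h))$ for at most $C(\eta)$ of them. In view of \eqref{diss}, for large $R$ some contact point satisfies
$$
\int_{Q_{1/\eta}(P)}|\partial_sW|^2\le C(\eta)R^{-2}\le\eta .
$$
Applying Lemma~\ref{le.clo} to these points as $\eta\to0$, we obtain a counterexample whose layer does not depend on $s$.

\medskip
\noindent\textbf{Step 4. The stationary case}. Let $(w,\zeta)$ be such a counterexample, so that $\Delta W=w-W$. Put $G=\{w>0\}\subset\real^N$, $\Phi=a\phi=-\partial_\xi W$ and $\rho=\Phi^2/a$. We first record two bounds. By \eqref{absorb} for $\mu^0$ with $\varrho=e^{-l}$,
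\begin{equation}\label{moment}
\sup_{s_0\le0,\ x_0\in\real^N}\int_{Q_1(s_0,x_0)}\one_G\,(1+e^{-\zeta})|\phi|<\infty .
\end{equation}
Next, Harnack's inequality gives $\sup_{B_r(x)}W\le CW(x)+Cr^2\sup_{B_{2r}(x)}W^{1/m}$ for all $r>0$. Young's inequality and iteration yield $\sup_{B_r(x)}W\le C(W(x)+r^{2m/(m-1)})$. The interior gradient estimate with $r^{2m/(m-1)}=W(x)$ then gives
\begin{equation}\label{grad}
|\nabla W|^2\le CW^2/a\quad\text{in }G .
\end{equation}

Direct computation gives $\mathcal L(\xi w)=2m\Phi-(m-1)\xi w$ and $\mathcal L(\xi/a)=\xi(1/a-1)$. Consequently
$$
F+\frac k{m-1}\mathcal L(\xi w)=-k\xi\Delta W+\Big(\gamma+\frac k2\Big)\Phi,
$$
where
$$
\gamma:=\frac{k(3m+1)}{2(m-1)}-b=\frac{3m+1}{2(m-1)}\,(\sigma-\sigma_c)>0 .
$$
This is where the assumption on $\sigma$ is used. Let $e_1$ be the unit vector of the $\xi$-axis. The Pohozaev field $J=\xi\,\partial_\xi W\,\nabla W-\frac12\xi|\nabla W|^2e_1$ satisfies
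$$
\dv J=-\xi\Phi\Delta W+\tfrac12\Phi^2-\tfrac12|\nabla_yW|^2,\qquad J\cdot\nabla W=-\tfrac12\xi\Phi|\nabla W|^2\le0 .
$$
Let $\vartheta_\eta=\vartheta(W/\eta)$, where $\vartheta$ is smooth and nondecreasing, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. For $\eta_0>0$ set
$$
\zeta_1=\zeta+\frac\xi\phi\Big(\frac{kw}{m-1}+\frac{\eta_0}a\Big)\ge\zeta .
$$
Since $\Phi\,\mathcal L(f\phi)=\rho\,\partial_sf-\dv(\Phi^2\nabla f)$, the preceding identities give
\begin{align*}
\rho\,\partial_s\zeta_1-\dv(\Phi^2\nabla\zeta_1)\ge{}& k\dv(\vartheta_\eta J)+\gamma\Phi^2+\frac k2\vartheta_\eta|\nabla_yW|^2\\
&+\xi\Phi\Big[\eta_0\Big(\frac1a-1\Big)-k(1-\vartheta_\eta)w\Big].
\end{align*}
By \eqref{hopf}, we can fix $\eta_0$ so that $\eta_0\xi\Phi\le\frac\gamma2\Phi^2$ where $a\ge1$. We then fix $\eta$ so that the bracket is nonnegative where $W\le2\eta$. Thus, in $(-\infty,0)\times G$,
\begin{equation}\label{key}
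\rho\,\partial_s\zeta_1-\dv(\Phi^2\nabla\zeta_1)\ge\dv(k\vartheta_\eta J)+\Pi,\qquad\Pi:=\frac\gamma2\Phi^2+\frac k2\vartheta_\eta|\nabla_yW|^2 .
\end{equation}
By \eqref{hopf} again, $|k\vartheta_\eta J|^2\le C_1\Phi^2\Pi$ for some $C_1\ge1$.

Let $\kappa=1/(2C_1)$ and $g=e^{-\kappa\zeta_1/2}$. Take a Lipschitz function $\chi$ with compact support in $G$, and put $f=g\chi$. We multiply \eqref{key} by $\kappa f^2$, integrate by parts, and use Young's inequality:
$$
\frac d{ds}\int\rho f^2+\int\Phi^2|\nabla f|^2+\frac{\kappa\gamma}4\int\Phi^2f^2\le2\int\Phi^2g^2|\nabla\chi|^2 .
$$
Multiplying $\Delta\Phi+\Phi=\Phi/a$ by $f^2\Phi$ gives
$$
\int\rho f^2+\int|\nabla(f\Phi)|^2=\int\Phi^2\big(|\nabla f|^2+f^2\big).
$$
Therefore, for some $c_1>0$ independent of $\chi$,
$$
\frac d{ds}\int\rho g^2\chi^2+2c_1\int\rho g^2\chi^2\le2\int\Phi^2g^2|\nabla\chi|^2 .
$$
Note that $\rho g^2\le C(1+e^{-\zeta})|\phi|$. By \eqref{moment} we may take $\chi=e^{-\beta|x|}\vartheta_{1/n}$. For this choice \eqref{grad} gives
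$$
\Phi^2|\nabla\chi|^2\le C\big(\beta^2+\one_{\{W\le2/n\}}\big)\rho\,e^{-2\beta|x|}.
$$
Fix $\beta$ small and let $n\to\infty$. The positive function $Y(s)=\int_G\rho g^2e^{-2\beta|x|}$ then satisfies $Y'+c_1Y\le0$ in distributions on $(-\infty,0)$. So it grows exponentially as $s\to-\infty$, which contradicts \eqref{moment}. Proposition~\ref{pr.liou} is proved. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec.th2}

The key point is that a large ball free of active points expands at the expected speed.

\begin{proposition}\label{pr.hole}
Let $\sigma>\sigma_c$. There is $n=n(N,m,\sigma)$ with the following property. If $s_0\ge s_*$ and $[s_0,s_0+n]\times\{|x|^k\le n+1\}$ contains no active point, then every active point with $s\ge s_0$ satisfies $|x|^k\ge(s-s_0)/(2n)$.
\end{proposition}

Steps 1--3 prove this by contradiction. We assume that it fails for every $n$, with a solution and a time $s_0$ depending on $n$.

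\medskip
\noindent\textbf{Step 1. The first contact}. Define $\Lambda$ by $e^{k\Lambda(s)}=n+(s-s_0)/n$, and consider the following properties at time $s$.
\begin{enumerate}[(a)]
\item Every active point satisfies $\tau>\Lambda-Le^{-k\Lambda/2}$.
\item $z(s,\tau,\omega)\le z(s,2\lambda-\tau,\omega)$ whenever $(s,e^\tau\omega)$ is active and $\tau<\lambda\le\Lambda$.
\end{enumerate}
Both hold on $[s_0,s_0+n]$, and for large $n$ property (a) fails at some time. Let $s_n\ge s_0+n$ be the infimum of the times at which (a) or (b) fails. At time $s_n$ there is a point $(\tau_n,\omega_n)$ with $\bar v\ge\delta$ for which one of the following holds.
\begin{enumerate}[(A)]
\item $\tau_n\le\lambda_n-Le^{-k\lambda_n/2}$, where $\lambda_n:=\Lambda(s_n)$.
\item For some $\lambda_n\in[\tau_n,\Lambda(s_n)]$, the difference quotient of $z(s_n,\cdot,\omega_n)$ between $\tau_n$ and $2\lambda_n-\tau_n$ is nonpositive. If $\lambda_n=\tau_n$, it is understood as the derivative.
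\end{enumerate}
By (a) for $s<s_n$ and Lemma~\ref{le.small}(i), we have $\tau_n\ge\Lambda(s_n)-(L+2)e^{-k\Lambda(s_n)/2}$.

Define $w_n$ by \eqref{zoom} with the minus sign, so that $\xi$ increases towards the origin, and write $\eps=\eps_n$. Along a subsequence, $w_n$ converges to an ancient solution $w$, which vanishes for $\xi\ge L+2$ by Lemma~\ref{le.small}(i). The contact points converge to $P=(0,\xi_0,0)$, with $\xi_0\ge0$ and $w(P)\ge\delta$.

A tilde will denote reflection in $\xi$. We work in the window $|l|,|s|,|x|\le\eps^{-1/4}$, $s<0$, on which $s_n+s\ge s_0$. There $\Lambda'\le\eps^2/n$. Hence (b) applies to all the planes
\begin{equation}\label{planes}
\{\xi=\xi_1\}\qquad\text{with }\ \xi_1\ge\eps|s|/n .
\end{equation}

\medskip
\noindent\textbf{Step 2. Reflection in nearby spheres}. Fix $\nu\in\real^{N-1}$; constants may now depend on $\nu$. We repeat the change of variables around the center $\eps e^{\lambda_n}\nu$, by setting
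\begin{gather*}
w_n^\nu(l,s,\xi,y)=(\eps r)^{-2/(m-1)}v(s_n+s,\mathbf x),\\
\mathbf x=\eps e^{\lambda_n}\nu+r\,\Omega_n(\eps(y-\nu)),\qquad\log r=\lambda_n+\eps^2\big(l+\tfrac12|\nu|^2\big)-\eps\xi .
\end{gather*}
With $X$ as in \eqref{killing}, a Taylor expansion gives, uniformly in the window,
\begin{equation}\label{taylor}
w_n^\nu(l,s,x)=\big(1+O(\eps^{3/2})\big)\,w_n\big(s,x+\eps X+O(\eps^{3/2})\big).
\end{equation}
As for \eqref{eqz}, and with $\Delta_n$ translated in $y$, we have
$$
\partial_sw_n^\nu+w_n^\nu=(\Delta_n+b\,\partial_l+q)W_n^\nu,\qquad q=\eps^2(c_0+r^2|\mathbf x|^\sigma)=1+o(1).
$$
The coefficient $q$ is decreasing in $\xi$, and $\tilde w_n^\nu$ solves the same equation with $\tilde q$ in place of $q$. Set
$$
\mu_n^\nu=\one_{\{\xi>0\}}\frac{(w_n^\nu-\tilde w_n^\nu)_+}{2\eps},\qquad a_n^\nu=\frac{W_n^\nu-\tilde W_n^\nu}{w_n^\nu-\tilde w_n^\nu},
$$
the quotient being extended by continuity. Since $\mu_n^\nu$ is continuous and vanishes at $\xi=0$, Kato's inequality gives, in the whole window,
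\begin{equation}\label{katon}
\partial_s\mu_n^\nu+\mu_n^\nu\le(\Delta_n+b\,\partial_l+q)(a_n^\nu\mu_n^\nu).
\end{equation}

The functions $\max\{w_n,\delta\}$ are uniformly Lipschitz in the window. By \eqref{taylor} and the reflection inequality for the plane $\{\xi=\eps|s|/n\}$,
\begin{equation}\label{crude}
\mu_n^\nu\le C(1+|l|+|s|+|x|)\quad\text{on }\{w_n^\nu>2\delta\}.
\end{equation}
If the argument of $w_n$ in \eqref{taylor} lies on the wrong side of that plane, then $\xi\le C\eps(1+|l|+|s|+|x|)$ and the Lipschitz bound alone gives \eqref{crude}.

Now test \eqref{katon} as in the proof of \eqref{absorb}, with $\varrho=e^{-\langle l-l_0\rangle}$ and a cut-off near the outer boundary of the window. The cut-off error tends to $0$, because $\mu_n^\nu\le C/\eps$ while the weight is $O(\exp(-c\eps^{-1/4}))$ there. Also, $a_n^\nu\le m(w_n^\nu)^{m-1}$ where $\mu_n^\nu>0$. Using \eqref{delta} and \eqref{crude}, we get
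\begin{equation}\label{loc}
\limsup_{n\to\infty}\int_{(l_0,l_0+1)\times Q_1(s_1,x_1)}\mu_n^\nu\le C(1+|l_0|+|s_1|+|x_1|),\qquad s_1\le0 .
\end{equation}
In particular $w\le\tilde w$ for $\xi>0$.

This argument only used (b) and $\lambda_n\le\Lambda(s_n)$. It therefore applies with $\lambda_n-\xi_1\eps$ in place of $\lambda_n$, for any $\xi_1>0$. So $w$ is nonincreasing in $\xi\ge0$. Lemma~\ref{le.thin} gives $\xi_0<L$, which excludes (A) for large $n$.

\medskip
\noindent\textbf{Step 3. Construction of a displacement}. We first make an observation. Suppose that $w>0$ and $(\tilde w-w)/\xi=0$ at a point $(s_1,x_1)$ with $\xi\ge0$. By the strong maximum principle or Hopf's lemma, $w(s_1)=\tilde w(s_1)$ on the component $G^+$ of $\{w(s_1)>0,\ \xi\ge0\}$ containing $x_1$. At each point of $G^+$ the equality propagates backwards in time as long as $w>0$. At earlier times both functions vanish, by continuity and the monotonicity of $e^sw$. The union of $G^+$ and its mirror image is thus a component of $\{w(s_1)>0\}$. The restriction of $w$ to it, for $s\le s_1$, is a layer.

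By (B), this applies at $P$. We obtain a component $G$ of $\{w(0)>0\}$ such that $w\one_G$ is a layer. By \eqref{eqwn}, the odd function $\psi_n=(\tilde w_n-w_n)/(2\eps)$ solves the equation of Lemma~\ref{le.har} with
\begin{gather*}
a_n=\frac{W_n-\tilde W_n}{w_n-\tilde w_n},\qquad q_n=c_0\eps^2+\cosh(k\eps\xi),\\
F_n=\Big(\frac{\sinh(k\eps\xi)}{\eps}+b\,\partial_\xi\Big)\frac{W_n+\tilde W_n}2 .
\end{gather*}
By \eqref{taylor}, on compact subsets of $\{w>0,\ \xi\ge0\}$,
\begin{equation}\label{density}
\mu_n^\nu=\big([X\cdot\nabla w]_{\rm odd}-\psi_n+o(1)\big)_+,
\end{equation}
where $[\,\cdot\,]_{\rm odd}$ is the odd part in $\xi$. Together with \eqref{loc} and (B), this verifies the assumptions of Lemma~\ref{le.har}. So a subsequence of $(\psi_n)$ converges to $\zeta\phi$ on $\{w\one_G>0,\ s<0\}$, where $\zeta$ satisfies (D1). By \eqref{planes}, $\psi_n\ge-o(1)$ on compact subsets of $\{w>\delta,\ \xi>0\}$. Hence $\zeta\ge0$ on $\{w\one_G>\delta\}$.

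It remains to check (D2). Let $\mu$ be a weak limit point of $(\mu_n^\nu)$. It is supported in $\{w=\tilde w,\ \xi\ge0\}$. On this set the locally uniform limit of $a_n^\nu$ equals $a$. By \eqref{katon} and \eqref{loc}, $\mu$ is admissible for $w$.

On $\{w>2\delta\}$, $\mu$ has a density by \eqref{crude}. By the observation above, each point of its support there with $\xi>0$ belongs to a layer. So \eqref{density}, \eqref{killing} and \eqref{hopf} give
$$
\mu\le C\big(l+C(1+|y|)\big)_+\quad\text{on }\{w>2\delta\},
$$
and \eqref{growth} applies. On $\{w\one_G>0\}$, \eqref{density} shows that $\mu=\one_{\{\xi>0\}}(l+\nu\cdot M-\zeta)_+\phi$. Lemma~\ref{le.iso} now gives (D2) for $w\one_G$.

Thus $(w\one_G,\zeta)$ contradicts Proposition~\ref{pr.liou}, and Proposition~\ref{pr.hole} is proved.

\medskip
\noindent\textbf{Step 4. Energy bounds}. In this step $\sigma>0$ is arbitrary, and the bounds depend on $u_0$. Let
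$$
I(s)=\int v^{m+1},\qquad E(s)=\int\Big(\frac12|\nabla V|^2-\frac12|x|^\sigma V^2+\frac m{m+1}v^{m+1}\Big).
$$
As in \eqref{mass} and \eqref{energy},
$$
I'=(m-1)I-2(m+1)E,\qquad E'\le-c\int|\partial_sv^{(m+1)/2}|^2 .
$$
By \eqref{bound} and \eqref{supp2}, $I$ grows at most polynomially. Hence
$$
I(s)=2(m+1)\int_s^\infty e^{-(m-1)(s'-s)}E(s')\,ds'.
$$
As $E$ is nonincreasing, we get $0\le I\le CE$. Since $|x|^\sigma V^2\le Cv^{m+1}$ by \eqref{bound}, it follows that
\begin{equation}\label{finite}
\sup_{s\ge s_*}\int\big(v^{m+1}+|x|^\sigma V^2+|\nabla V|^2\big)+\int_{s_*}^\infty\!\int|\partial_sv^{(m+1)/2}|^2<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 5. The alternative for $\sigma>\sigma_c$}. Suppose first that the assumption of Proposition~\ref{pr.hole} holds for no $s_0$. Since $\partial_sv\ge-2v$, we then have $\max_{|x|^k\le n+1}v(s,x)\ge c$ for all $s\ge s_*+n$. By \eqref{bound} and equicontinuity, the family $(v(s))$ is relatively compact for uniform convergence. By \eqref{finite}, its limit points as $s\to\infty$ are stationary solutions to \eqref{eqv} with the integrability required in \eqref{profile}. They are nontrivial, so Case~1 holds.

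Otherwise, for some $s_0$, all active points with $s\ge s_0$ satisfy $|x|^k\ge(s-s_0)/(2n)$. Lemma~\ref{le.small}(ii) gives the lower bound on the support in \eqref{rate}. Let $s$ be large. If $|x|^k\le s/(8n)$, Lemma~\ref{le.small}(i) on $[s/2,s]$ gives $v(s,x)\le Ce^{-s/2}$. If $|x|^k\ge s/(8n)$, then \eqref{bound} gives $v(s,x)\le Cs^{-\sigma/(k(m-1))}$. Together with Theorem~\ref{th1}, this proves \eqref{rate}.

Next, recall that $u=((m-1)T)^{-1/(m-1)}e^sv$ and that $t^{1/(m-1)}u$ is nondecreasing. For $|x|\le R$, Lemma~\ref{le.small}(i) applies from $s_1=s_0+2n(R+1)^k$ on, so that $e^sv(s,x)\le Ce^{s_1}$. This gives the existence of $u(T,x)$ and the upper bound in \eqref{final}. By \eqref{supp2}, at time $s=R^k/(2K)$ there is an active point with $|x|\le R$, which gives the lower bound. Thus Case~2 holds. The two cases are clearly exclusive.

\medskip
\noindent\textbf{Step 6. Optimality of $\sigma_c$}. Let $\sigma\le\sigma_c$ and let $u_0$ be radial. Denote by $r(s)$ the radius of the support of $v(s)$, and let $r_0=r(s_*)+2$. For $r_0\le r<r(s)$, the annulus $\{||x|-r|<r^{-\sigma/2}\}$ contains an active point at some time in $[s_*,s]$. Otherwise, by Lemma~\ref{le.small}(i), $v$ would vanish on $\{|x|=r\}$ up to time $s$, and then outside this sphere by comparison.

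The condition $\sigma\le\sigma_c$ is equivalent to $N-1-\sigma\frac{m+1}{m-1}\ge\frac\sigma2$. Radial symmetry and the equicontinuity of $\bar v$ at scale $\ell$ therefore give
$$
c\,r(s)^{k/2}-C(u_0)\le\int\max_{[s_*,s]}v^{m+1}\,dx\le I(s_*)+2\int_{s_*}^s\!\int v^{(m+1)/2}\,|\partial_sv^{(m+1)/2}| .
$$
By \eqref{finite} and the Cauchy--Schwarz inequality, the right-hand side is $o(\sqrt s)$. Hence $r(s)^k=o(s)$. Lemma~\ref{le.small}(ii) then gives $s^{\sigma/(k(m-1))}\|v(s)\|_\infty\to\infty$, and the proof of Theorem~\ref{th2} is complete. \qed

\end{document}
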